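\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\St}{\widetilde{S}}
\newcommand{\MM}{\mathsf M}
\newcommand{\rem}{\medskip\noindent{\it Remark}. }

\begin{document}

\title[Optimal results for weighted symbol spaces]{Weighted symbol spaces: optimal boundedness, composition, and the Wiener property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when all pseudodifferential operators with symbols in Sj\"ostrand's space $\St(m)$ are bounded between two solid modulation spaces, Banach or quasi-Banach. The sufficient conditions of Hitrik and Johnson for boundedness and for composition turn out to be necessary. A network flow argument gives a converse for individual operators, and a characterization of the even order functions for which the algebra $\St(m)$ has the Wiener property.
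\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

The symbol class introduced by Sj\"ostrand in \cite{Sj94}, \cite{Sj95} has three basic features. The corresponding operators are bounded on $L^2$, they form an algebra, and this algebra has the Wiener property: it contains the inverses of its $L^2$--invertible elements. The class was later identified with a modulation space, and each of these features has been extended by the methods of time frequency analysis, see for instance \cite{GrHe99}, \cite{Gr06}, \cite{GrRz08}, \cite{To14}.

In \cite{Sj08}, Sj\"ostrand attached a symbol space $\St(m)$ to an arbitrary order function $m(x,x^*)$. He proved a composition theorem, and showed that the operators are bounded on $L^2$ if a certain positive integral operator $\mathcal M$ is, a result also due to Bony \cite{Bo94}. Hitrik and Johnson \cite{HiJo25} have recently shown that boundedness of $\mathcal M$ on $L^p$, for some $1\le p\le\infty$, implies boundedness on the modulation space $M^p$, and have sharpened the composition theorem. All these conditions are sufficient ones. Necessary and sufficient conditions for boundedness were found by Cordero and Nicola \cite{CoNi18} and by Guo, Chen, Fan, and Zhao \cite{GCFZ20} for symbols in modulation spaces that are unweighted or whose weight depends on $x^*$ only. Our aim is to give necessary and sufficient conditions for each of the three features, for order functions depending on both variables.

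\medskip
Let $E=T^*\mathbb R^n$, and let $a^w:\mathscr S(\mathbb R^n)\to\mathscr S'(\mathbb R^n)$ be the Weyl quantization of $a\in\mathscr S'(E)$. An order function on $E\times E^*$ is a measurable function $m>0$ with
\begin{equation}\label{order}
m(Z)\le C_0\jap{Z-Z'}^{N_0}m(Z'),\qquad Z,Z'\in E\times E^*.
\end{equation}
With $J$ the standard symplectic matrix, we put
\[
\mu(x,y)=m\Big(\frac{x+y}{2},J^{-1}(y-x)\Big),\qquad \mathcal Mf(x)=\int_E\mu(x,y)f(y)\,dy .
\]
The same convention applies to order functions carrying an index. For $x=(x',x'')\in E$, let $\varrho(x)u(t)=e^{it\cdot x''}u(t-x')$ and $e_x=\varrho(x)e_0$, where $e_0(t)=\pi^{-n/4}e^{-t^2/2}$. The FBI transform of $u$ and the effective kernel of $a^w$ are
\[
Tu(x)=(2\pi)^{-n/2}(u,e_x),\qquad K_a(x,y)=(2\pi)^{-n}(a^we_y,e_x).
\]
By \cite[Section 5]{Sj08} and \cite[Section 4]{HiJo25}, the space $\St(m)$ consists of those $a\in\mathscr S'(E)$ for which
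\[
\norm{a}_m:=\sup_{E\times E}\abs{K_a}/\mu<\infty,
\]
and $\norm{\cdot}_m$ is equivalent to the original norm. We take this as the definition. If $a\in\St(m)$, the formula $a^wu=T^*K_aTu$ extends $a^w$ to the space $D(m)$ of all $u\in\mathscr S'(\mathbb R^n)$ for which $\mathcal M\abs{Tu}$ is finite.

We fix the lattice $\Gamma=2\mathbb Z^n\times2\pi\mathbb Z^n\subset E$, with cells $Q_\gamma=\gamma+[0,2)^n\times[0,2\pi)^n$, and the matrix $\MM=(\mu(\alpha,\beta))_{\alpha,\beta\in\Gamma}$. Inequalities between matrices are understood entrywise. A quasi-Banach space $X\neq0$ of sequences on $\Gamma$ is called admissible if it is solid, if translation by $\gamma$ has norm $\mathcal O(\jap\gamma^N)$ on $X$ for some $N$, and if it has the Fatou property. The last condition means that $\norm c_X=\sup_F\norm{1_Fc}_X$, with $F$ ranging over finite sets, and that $c\in X$ whenever this supremum is finite. We set
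\[
M(X)=\{u\in\mathscr S'(\mathbb R^n);\ u^\sharp\in X\},\qquad u^\sharp(\gamma)=\sup_{Q_\gamma}\abs{Tu},\qquad \norm u_{M(X)}=\norm{u^\sharp}_X .
\]
The mixed norm spaces $\ell^{p,q}$, $0<p,q\le\infty$, with polynomially moderate weights, give the weighted modulation spaces $M^{p,q}$, see \cite{GaSa04}. On $M^p=M(\ell^p)$ with $p\geq1$ we use the equivalent norm $\norm{Tu}_{L^p(E)}$.

Our first result contains \cite[Theorem 1.1]{HiJo25} together with its converse.

\begin{theo}\label{theo_bound}
Let $m$ be an order function on $E\times E^*$. There is a symbol $a_m\in\St(m)$, depending on $m$ only, such that for all admissible spaces $X$, $Y$ the following are equivalent.
\begin{itemize}
\item[(i)] $\MM:X\to Y$ is bounded.
\item[(ii)] $M(X)\subseteq D(m)$, and $a^w:M(X)\to M(Y)$ is bounded for every $a\in\St(m)$.
\item[(iii)] $\norm{a_m^wu}_{M(Y)}\le C\norm u_{M(X)}$ for some $C$ and all $u\in\mathscr S(\mathbb R^n)$.
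\end{itemize}
Moreover,
\begin{equation}\label{twosided}
\sup_{\norm a_m\le1}\norm{a^w}_{M(X)\to M(Y)}\asymp\norm{a_m^w}_{M(X)\to M(Y)}\asymp\norm{\MM}_{X\to Y},
\end{equation}
with constants depending only on $n,C_0,N_0,X,Y$. In particular, for $1\le p\le\infty$ and with $C$ independent of $p$,
\begin{equation}\label{Mp}
\frac1C\norm{\mathcal M}_{L^p\to L^p}\le\sup_{\norm a_m\le1}\norm{a^w}_{M^p\to M^p}\le\norm{\mathcal M}_{L^p\to L^p}.
\end{equation}
For $0<p<1$, all $a^w$ with $a\in\St(m)$ are bounded on $M^p$ if and only if $\sup_y\int\mu(x,y)^p\,dx<\infty$.
\end{theo}

\rem Optimality holds even for each fixed $u$: up to constants, the distributions $a^wu$ with $\norm a_m\le1$ are exactly those $v$ for which $\abs{Tv}\le\mathcal M\abs{Tu}$. See Proposition \ref{orbit}.

\rem The converse requires some regularity of $m$. If $\mu(x,y)=\jap x^{1/2}e^{-\abs{x-y}^2/4}$, then $\mathcal M$ is unbounded on every $L^p$. Yet $K_a=\mathcal O(\mu)$ forces $a$ to be constant by Liouville's theorem, because $K_a/K_1$ is entire in suitable complex coordinates.

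\medskip
A single operator $a^w$ may be bounded through cancellation, while $\mathcal M$ is not. The next result says that its boundedness is nevertheless always explained by a positive majorant lying below $m$, if the majorant is allowed to depend on the function acted upon.

\begin{theo}\label{theo_single}
Let $m$ be any order function, let $1\le p<\infty$, and let $\norm a_m\le1$. Then $a^w$ is bounded on $M^p$ if and only if there is a constant $A$ such that for each $u\in\mathscr S(\mathbb R^n)$ with $a^wu\ne0$, some order function $m_u$ satisfies
\[
m_u\le Cm,\qquad\norm{\mathcal M_u}_{L^p\to L^p}\le A,\qquad\abs{T(a^wu)}\le\mathcal M_u\abs{Tu}.
\]
Here $C=C(n,p,C_0,N_0)$, and one can take $A=C\norm{a^w}_{M^p\to M^p}$. Furthermore, for admissible $X$, $Y$, uniformly in $\Lambda>0$, and with the norms of $a^w$ computed on $\mathscr S(\mathbb R^n)$,
\begin{multline}\label{extrap}
\sup\big\{\norm{a^w}_{M(X)\to M(Y)};\ \norm a_m\le1,\ \norm{a^w}_{M^p\to M^p}\le\Lambda\big\}\\
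\asymp\sup\big\{\norm B_{X\to Y};\ 0\le B\le\MM,\ \norm B_{\ell^p\to\ell^p}\le\Lambda\big\}.
\end{multline}
\end{theo}

For $1<p<\infty$ the dependence of $m_u$ on $u$ cannot be avoided, as we show at the end of Section \ref{sec_bound}.

\medskip
We turn to the Weyl product. As in \cite{HiJo25}, a bilinear map between symbol spaces is called weakly sequentially continuous if it sends any two bounded sequences that converge in $\mathscr S'(E)$ to a bounded sequence that converges in $\mathscr S'(E)$ to the image of the limits.

\begin{theo}\label{theo_comp}
Let $m_1$, $m_2$, $m$ be order functions, and put
\[
\mu_3(x,y)=\int_E\mu_1(x,z)\mu_2(z,y)\,dz\in(0,\infty].
\]
The Weyl product on $\mathscr S(E)\times\mathscr S(E)$ has a weakly sequentially continuous extension $\St(m_1)\times\St(m_2)\to\St(m)$ if and only if $\mu_3=\mathcal O(\mu)$. If the integral diverges, there is no such extension even with values in $\mathscr S'(E)$.
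\end{theo}

Thus neither the hypothesis nor the target space in \cite[Theorem 1.2]{HiJo25} can be improved, and $\St(m)$ is an algebra precisely when
\begin{equation}\label{alg}
\int_E\mu(x,z)\mu(z,y)\,dz=\mathcal O(\mu(x,y)).
\end{equation}
When discussing inversion we assume that $m$ is even in $x^*$, so that $\mu$ is symmetric and the algebra is stable under adjoints. Schur's test with the function $\mu(\cdot,0)$ then shows that $\mathcal M$ is bounded on $L^2$. We write $\mu_\gamma=\mu(\cdot,\gamma)$.

\begin{theo}\label{theo_wiener}
Let $m$ be an order function, even in $x^*$, which satisfies \eqref{alg}. The following are equivalent.
\begin{itemize}
\item[(i)] If $a\in\St(m)$ and $1+a^w$ is invertible on $L^2(\mathbb R^n)$, then $(1+a^w)^{-1}=1+b^w$ with $b\in\St(m)$.
\item[(ii)] Property {\rm(i)} holds, and $\norm b_m$ is bounded in terms of $\norm a_m$ and $\norm{(1+a^w)^{-1}}_{L^2\to L^2}$.
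\item[(iii)] If $0\le B=\mathcal O(\MM)$ and $\norm B_{\ell^2\to\ell^2}<1$, then $\sum_{k\ge1}B^k=\mathcal O(\MM)$.
\item[(iv)] For each $t>0$ there is a constant $C_t$ such that $f\le C_t\mu_\gamma$ whenever $\gamma\in\Gamma$ and $0\le f\in\ell^2(\Gamma)$ satisfy
\begin{equation}\label{cut}
\sum_{\alpha\in S}f(\alpha)^2\le t\sum_{\alpha\in S,\,\beta\notin S}f(\alpha)\mu(\alpha,\beta)f(\beta)+t\sum_{\alpha\in S}f(\alpha)\mu_\gamma(\alpha)\quad\text{for all }S\subseteq\Gamma.
\end{equation}
\end{itemize}
\end{theo}

\rem Hence the Wiener property can be tested on positive majorants, and it always comes with norm control. By contrast, norm control fails in the classical Wiener algebra \cite{Ni99}. The Wiener property is known under various conditions of off-diagonal decay, see \cite{Ja90}, \cite{Ba90}, \cite{Su07}, \cite{GrRz08}. No such decay is assumed in Theorem \ref{theo_wiener}.

\medskip
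Condition (iv) involves only $m$. It becomes explicit when $m=m(x^*)$. In that case $\mu(\alpha,\beta)=\omega(\alpha-\beta)$, and for sequences $\sigma=\mathcal O(\omega)$ on $\Gamma$ we put
\[
r(\sigma)=\lim_{k\to\infty}\norm{\sigma^{*k}/\omega}_{\ell^\infty}^{1/k}.
\]

\begin{cor}\label{cor_conv}
Let $m=m(x^*)$ be an even order function satisfying \eqref{alg}, and let $\omega_R=\omega1_{\{\abs\gamma>R\}}$. Then $\St(m)$ has the Wiener property {\rm(i)} if and only if $r(\omega_R)\to0$ as $R\to\infty$. There are such order functions for which this condition fails.
\end{cor}

\rem The condition holds if $\omega_R*\omega_R\le o(1)\omega$, for instance when $m=\jap{x^*}^{-s}$, $s>2n$. In our counterexample, $\omega$ is summable and subconvolutive, and $v=1/\omega$ grows at most polynomially, yet the convolution algebra $\ell^\infty_v$ is not inverse closed in $\ell^1$. The sufficient condition for $\ell^\infty_v$ stated after Theorem 3.2 in the arXiv version of \cite{GrRz08}, namely $1/v\in\ell^1$ and the Gelfand--Raikov--Shilov condition, therefore needs an additional hypothesis.

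\medskip
The sufficiency in Theorem \ref{theo_bound} rests on the effective kernel estimate of \cite{Sj08}, \cite{HiJo25}, and the sufficiency in Theorem \ref{theo_comp} is taken from \cite{HiJo25}. The converses come from an embedding of matrices into $\St(m)$, in the spirit of the discretizations in \cite{Gr06}, \cite{GCFZ20}. The main step in Theorems \ref{theo_single} and \ref{theo_wiener} is to view a norm inequality, restricted to subsets of phase space, as a family of cut conditions, and to build a positive matrix out of the resulting flow. Flows were used earlier by Aaronson \cite{Aa04}, to associate a stochastic matrix to a unitary matrix and a state, and by Davidson and Donsig \cite{DaDo07} in the study of Schur multipliers.

Section \ref{sec_prelim} sets up the passage between symbols, kernels, and matrices. Theorems \ref{theo_bound} and \ref{theo_single} are proved in Section \ref{sec_bound}, and the remaining results in Section \ref{sec_comp}. Appendix \ref{app} contains the flow theorem in the form that we need.

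\section{Symbol spaces, kernels, and matrices}\label{sec_prelim}

We use the following standard facts, see \cite[Chapters 3 and 11]{Gr01}. The map $T:L^2(\mathbb R^n)\to L^2(E)$ is an isometry. The function $Tu$ has temperate growth if $u\in\mathscr S'$, and decays rapidly if $u\in\mathscr S$. The adjoint $T^*$ maps measurable functions of temperate growth to $\mathscr S'$, and rapidly decaying ones to $\mathscr S$. We have $T^*T=1$ on $\mathscr S'$, and the kernel of $\Pi=TT^*$ has modulus $(2\pi)^{-n}e^{-\abs{x-y}^2/4}$. Hence
\begin{equation}\label{repro}
\abs{Tu(x)}\le C\int_Ee^{-\abs{x-y}^2/4}\abs{Tu(y)}\,dy.
\end{equation}
In particular, $\norm{Tu}_{L^p}\asymp\norm{u^\sharp}_{\ell^p}$, uniformly for $1\le p\le\infty$.

By \eqref{order}, $\mu$ is comparable to $\mu(\alpha,\beta)$ on $Q_\alpha\times Q_\beta$, and for $N\ge N_0+2n+1$,
\begin{equation}\label{smooth}
\iint\jap{x-\widetilde x}^{-N}\mu(\widetilde x,\widetilde y)\jap{y-\widetilde y}^{-N}\,d\widetilde x\,d\widetilde y\le C\mu(x,y).
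\end{equation}
The same bound holds with sums over $\Gamma$ in place of integrals. Also by \eqref{order}, if $\mathcal M\abs{Tu}$ is finite at one point, it is finite everywhere and has temperate growth. Since $K_a$ is the kernel of $Ta^wT^*$, we have $\Pi K_a=K_a$, and therefore
\begin{equation}\label{action}
T(a^wu)=K_aTu,\qquad\abs{T(a^wu)}\le\norm a_m\,\mathcal M\abs{Tu},\qquad u\in D(m).
\end{equation}

\begin{prop}\label{synth}
If $k$ is measurable on $E\times E$ and $\abs k\le\mu$, there is a symbol $a$ with $\norm a_m\le C$ such that $a^wu=T^*kTu$ for all $u\in D(m)$.
\end{prop}

\begin{proof}
The operator $T^*kT:\mathscr S\to\mathscr S'$ is continuous, so it equals $a^w$ for some $a\in\mathscr S'(E)$. Then $K_a=\Pi k\Pi$, and $\abs{K_a}\le C\mu$ by \eqref{smooth}. For $u\in D(m)$, Fubini's theorem gives $K_aTu=\Pi k\Pi Tu=\Pi kTu$. It remains to apply $T^*$.
\end{proof}

Choose a real $g\in C_0^\infty((-1,1)^n)$ with $\sum_{l\in\mathbb Z^n}g(t+l)^2=1$. The functions $g_\gamma=\varrho(\gamma)g$, $\gamma\in\Gamma$, are orthonormal. Indeed, different translates have disjoint supports, and $\int g(t)^2e^{2\pi il\cdot t}\,dt=\delta_{l,0}$ for $l\in\mathbb Z^n$. Moreover,
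\begin{equation}\label{loc}
\abs{Tg_\gamma(x)}\le C_N\jap{x-\gamma}^{-N}\quad\text{for all }N.
\end{equation}
We put $Vc=\sum_\gamma c(\gamma)g_\gamma$, so that $V^*u(\gamma)=(u,g_\gamma)$ and $V^*V=1$.

\begin{prop}\label{matrix}
{\rm(a)} If $\abs B\le\MM$, then $VBV^*=a_B^w$ for a symbol $a_B$ with $\norm{a_B}_m\le C$, and $V^*a_B^wV=B$.

{\rm(b)} If $a\in\St(m)$, then $\abs{V^*a^wV}\le C\norm a_m\MM$.

{\rm(c)} If $X$ is admissible, then $V:X\to M(X)$ and $V^*:M(X)\to X$ are bounded. The bounds are uniform for $X=\ell^p$, $1\le p\le\infty$.
\end{prop}

\begin{proof}
Parts (a) and (b) follow from \eqref{smooth}, \eqref{loc}, and the formulas
\begin{gather}
K_{a_B}(x,y)=\sum_{\alpha,\beta}Tg_\alpha(x)B(\alpha,\beta)\overline{Tg_\beta(y)},\label{KB}\\
(a^wg_\beta,g_\alpha)=\iint K_a(x,y)Tg_\beta(y)\overline{Tg_\alpha(x)}\,dx\,dy.\notag
\end{gather}
For (c), note that the elements of $X$ have temperate growth, by solidity and the bound on translations. From \eqref{loc} we get, for every $N$,
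\[
(Vc)^\sharp\le C_N\jap\cdot^{-N}*\abs c,\qquad\abs{V^*u}\le C_N\jap\cdot^{-N}*u^\sharp.
\]
By the Aoki--Rolewicz theorem, some positive power of an equivalent quasi-norm on $X$ is subadditive. Together with the bound on translations and the Fatou property, this shows that convolution with $\jap\cdot^{-N}$ is bounded on $X$ for large $N$. For $\ell^p$, $p\ge1$, the uniform bound is Young's inequality.
\end{proof}

\section{Boundedness on modulation spaces}\label{sec_bound}

We begin with the action of the whole class on one distribution.

\begin{prop}\label{orbit}
Let $u\in D(m)$. If $\norm a_m\le1$, then $v=a^wu$ satisfies $\abs{Tv}\le\mathcal M\abs{Tu}$. Conversely, every $v\in\mathscr S'(\mathbb R^n)$ with $\abs{Tv}\le\mathcal M\abs{Tu}$ equals $a^wu$ for some $a$ with $\norm a_m\le C$.
\end{prop}

\begin{proof}
The first statement is \eqref{action}. For the second we may assume $u\neq0$, so that $\mathcal M\abs{Tu}>0$. The kernel
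\[
k(x,y)=\frac{Tv(x)}{\mathcal M\abs{Tu}(x)}\,\mu(x,y)\,\overline{\operatorname{sgn}Tu(y)}
\]
satisfies $\abs k\le\mu$ and $kTu=Tv$, and we apply Proposition \ref{synth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_bound}]
Let $a_m=a_{\MM}$ be the symbol given by Proposition \ref{matrix}(a). For $x\in Q_\alpha$ we have $\mathcal M\abs{Tu}(x)\le C(\MM u^\sharp)(\alpha)$. So (i) implies $M(X)\subseteq D(m)$, and by \eqref{action},
\[
\norm{a^wu}_{M(Y)}\le C\norm a_m\norm\MM_{X\to Y}\norm u_{M(X)}.
\]
This gives (ii), which contains (iii).

Suppose that (iii) holds with constant $A$. If $c\ge0$ is finitely supported, then $Vc\in\mathscr S$ and $\MM c=V^*a_m^wVc$. Proposition \ref{matrix}(c) gives
\[
\norm{\MM c}_Y\le CA\norm c_X.
\]
For an arbitrary $c\in X$ we apply this to $1_F\abs c$ and let the finite sets $F$ increase to $\Gamma$. Since $\MM\geq0$, solidity and the Fatou property show that $\MM\abs c$ is finite and satisfies the same bound. This proves (i), and also \eqref{twosided}, because $\norm{a_m}_m\le C$.

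Since $\mu$ is comparable to a step function, $\norm{\mathcal M}_{L^p\to L^p}\asymp\norm\MM_{\ell^p\to\ell^p}$ uniformly for $1\le p\le\infty$. This gives the lower bound in \eqref{Mp}, and the upper bound follows from \eqref{action}. For $p<1$ we have $\norm\MM_{\ell^p\to\ell^p}=\sup_\beta\norm{\mu(\cdot,\beta)}_{\ell^p}$, which gives the last statement.
\end{proof}

For $S\subseteq\Gamma$ we write $\Omega_S=\bigcup_{\alpha\in S}Q_\alpha$.

\begin{proof}[Proof of Theorem \ref{theo_single}]
The condition is clearly sufficient. Assume that $a^w$ is bounded on $M^p$, and let $\lambda=2^n\norm{a^w}_{M^p\to M^p}$. As $\Pi$ has norm at most $2^n$ on $L^p(E)$, we have
\begin{equation}\label{Lp}
\norm{K_aU}_{L^p}\le\lambda\norm U_{L^p}
\end{equation}
for every rapidly decaying $U$. Fix $u\in\mathscr S$ with $a^wu\ne0$, and put
\[
U=Tu,\quad W=K_aU=T(a^wu),\quad f(\beta)=\norm U_{L^p(Q_\beta)},\quad h(\alpha)=\norm W_{L^p(Q_\alpha)}.
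\]
Both sequences are strictly positive, since $U$ and $W$ are real analytic, and $f$ decays rapidly. We claim that there is a matrix $B$ with
\begin{equation}\label{claim}
0\le B\le C\MM,\qquad\norm B_{\ell^p\to\ell^p}\le\lambda,\qquad Bf=h.
\end{equation}

Let $F\subset\Gamma$ be finite, and let $S\subseteq F$, $S'\subseteq\Gamma$. We write $W=K_a(1_{\Omega_{S'}}U)+K_a(1_{E\setminus\Omega_{S'}}U)$ and integrate over $\Omega_S$ against $\abs W^{p-1}\overline{\operatorname{sgn}W}$. Using \eqref{Lp} for the first term and $\abs{K_a}\le\mu$ for the second, we obtain
\[
\norm{1_Sh}_p^p\le\lambda\norm{1_{S'}f}_p\norm{1_Sh}_p^{p-1}+C\sum_{\alpha\in S,\,\beta\notin S'}h(\alpha)^{p-1}\mu(\alpha,\beta)f(\beta).
\]
The inequality $st^{p-1}\le s^p/p+(1-1/p)t^p$ then gives
\[
\sum_{\alpha\in S}h(\alpha)^p-\lambda^p\sum_{\beta\in S'}f(\beta)^p\le\sum_{\alpha\in S,\,\beta\notin S'}\kappa(\alpha,\beta),\qquad\kappa(\alpha,\beta)=pC\,h(\alpha)^{p-1}\mu(\alpha,\beta)f(\beta).
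\]
This is the hypothesis of Lemma \ref{flow} on the disjoint union of $F$ and $\Gamma$, with $d=h^p$ on $F$, $d=-\lambda^pf^p$ on $\Gamma$, and $\kappa$ supported in $F\times\Gamma$. We get $0\le\Phi\le\kappa$ with
\[
\sum_\beta\Phi(\alpha,\beta)=h(\alpha)^p\quad(\alpha\in F),\qquad\sum_{\alpha\in F}\Phi(\alpha,\beta)\le\lambda^pf(\beta)^p,
\]
where equality in the first relation is achieved by scaling down the rows of $\Phi$.

Put $B_F(\alpha,\beta)=\Phi(\alpha,\beta)/(h(\alpha)^{p-1}f(\beta))$ for $\alpha\in F$, and let the other rows vanish. Then $0\le B_F\le pC\,\MM$ and $B_Ff=1_Fh$. For $c\ge0$, H\"older's inequality gives
\[
\sum_\alpha(B_Fc)(\alpha)^p\le\sum_{\alpha,\beta}h(\alpha)^{p-1}B_F(\alpha,\beta)f(\beta)^{1-p}c(\beta)^p\le\lambda^p\sum_\beta c(\beta)^p.
\]
Let $F$ increase to $\Gamma$ along a sequence for which $B_F$ converges entrywise. Since $\mu(\alpha,\cdot)f\in\ell^1$, the limit satisfies \eqref{claim}.

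By \eqref{repro}, for every $N$,
\begin{equation}\label{cells}
\abs{W(x)}\le C_N\sum_\alpha\jap{x-\alpha}^{-N}h(\alpha),\qquad f(\beta)\le C_N\int\jap{y-\beta}^{-N}\abs{U(y)}\,dy.
\end{equation}
We take $N=N_0+2n+1$ and define $m_u$ by
\[
\mu_u(x,y)=C_N^2\sum_{\alpha,\beta}\jap{x-\alpha}^{-N}B(\alpha,\beta)\jap{y-\beta}^{-N}.
\]
This is an order function, and $\mu_u\le C\mu$ by \eqref{smooth}. The operator $\mathcal M_u$ factors through $B$, so its norm on $L^p$ is at most $C\lambda$. Finally, $\abs W\le\mathcal M_u\abs U$ by \eqref{claim} and \eqref{cells}.

It remains to prove \eqref{extrap}. From \eqref{claim} and \eqref{cells} we get $(a^wu)^\sharp\le C_N\jap\cdot^{-N}*(Bu^\sharp)$ for all $N$. If $\norm{a^w}_{M^p\to M^p}\le\Lambda$, then $B/C$ belongs to the family on the right of \eqref{extrap}, and this gives one inequality. Conversely, if $B$ belongs to that family, then $a_B/C$ belongs to the family on the left, by Proposition \ref{matrix}. We recover $B=V^*a_B^wV$ and argue as in the proof of Theorem \ref{theo_bound}.
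\end{proof}

\rem Let $1<p<\infty$, and let $H$ be the discrete Hilbert transform in the first coordinate of $\Gamma$. Then $a^w=VHV^*$ is bounded on $M^p$, and $a\in\St(1)$. Suppose that one order function $m'$ satisfies $\abs{T(a^wu)}\le\mathcal M'\abs{Tu}$ for all $u\in\mathscr S$. Taking $u=e_y$ shows that $a\in\St(m')$, so $\abs H\le C\MM'$ by Proposition \ref{matrix}(b). Hence $\mathcal M'$ is unbounded on $L^p$.

\section{Composition and inversion}\label{sec_comp}

\begin{proof}[Proof of Theorem \ref{theo_comp}]
By \cite[Theorem 1.2]{HiJo25}, if $\mu_3$ is finite at one point, then it comes from an order function $m_3$, and the Weyl product has a weakly sequentially continuous, norm continuous extension $\St(m_1)\times\St(m_2)\to\St(m_3)$. This gives the sufficiency.

For the necessity, let the finite sets $F_j$ increase to $\Gamma$, put $B_{i,j}=1_{F_j}\MM_i1_{F_j}$ for $i=1,2$, and let $a_{i,j}\in\mathscr S(E)$ be the symbol of $VB_{i,j}V^*$. By \eqref{KB}, the kernels $K_{a_{i,j}}$ are bounded by $C\mu_i$ and converge pointwise to $K_{a_{m_i}}$. Thus $a_{i,j}$ is bounded in $\St(m_i)$ and converges to $a_{m_i}$ in $\mathscr S'(E)$. Since $V^*V=1$,
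\[
\big((a_{1,j}\#a_{2,j})^wg_\beta,g_\alpha\big)=(B_{1,j}B_{2,j})(\alpha,\beta)\nearrow(\MM_1\MM_2)(\alpha,\beta)\asymp\mu_3(\alpha,\beta).
\]
The left hand side is the pairing of $a_{1,j}\#a_{2,j}$ with a fixed Schwartz function. If $a_{1,j}\#a_{2,j}$ converges in $\mathscr S'(E)$ to some $c$, it follows that $\mu_3$ is finite and $V^*c^wV=\MM_1\MM_2$. If moreover $c\in\St(m)$, then Proposition \ref{matrix}(b) gives $\mu_3=\mathcal O(\mu)$ on $\Gamma\times\Gamma$, and hence on $E\times E$.
\end{proof}

From now on $m$ is as in Theorem \ref{theo_wiener}, constants may depend on $m$, and norms without subscripts refer to $\ell^2$ or $L^2$. We have
\begin{equation}\label{M2}
\MM^2\le C\MM,\qquad\norm\MM<\infty,\qquad\mu_\gamma\in\ell^2,\qquad\MM\mu_\gamma\le C\mu_\gamma.
\end{equation}
We first show that condition (iii) is automatically uniform.

\begin{prop}\label{baire}
Assume condition {\rm(iii)} of Theorem \ref{theo_wiener}, and let $s>0$, $0<\theta<1$. There is a constant $C$ such that $\sum_{k\ge1}B^k\le C\MM$ for every $B$ in the set
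\[
\mathcal B=\{B;\ 0\le B\le s\MM,\ \norm B\le\theta\}.
\]
\end{prop}

\begin{proof}
The set $\mathcal B$ is compact and metrizable for entrywise convergence. The subsets $\mathcal B_j$ on which $\sum_{k\ge1}B^k\le j\MM$ are closed by Fatou's lemma, and they cover $\mathcal B$ by (iii). By Baire's theorem there are $j$, a matrix $B_0\in\mathcal B$, and a finite set $F$, such that $\mathcal B_j$ contains every element of $\mathcal B$ that agrees with $B_0$ on $F\times F$.

Let $B\in\mathcal B$ and $B'=1_{F^c}B1_{F^c}$. The block diagonal matrix $1_FB_01_F+B'$ lies in $\mathcal B$, hence in $\mathcal B_j$, and so $\sum_{k\ge1}(B')^k\le j\MM$. Now write $\sum_{k\ge1}B^k(\alpha,\beta)$ as a sum over paths from $\alpha$ to $\beta$. The paths avoiding $F$ contribute at most $j\mu(\alpha,\beta)$. Splitting the others at their first and last visits to $F$, we bound their contribution by
\[
\sum_{z,z'\in F}\big(1+(1-B')^{-1}B\big)(\alpha,z)\;(1-B)^{-1}(z,z')\;\big(1+B(1-B')^{-1}\big)(z',\beta).
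\]
The middle factor is at most $(1-\theta)^{-1}$. By \eqref{M2}, \eqref{order}, and the finiteness of $F$, the outer factors are at most $C\mu(\alpha,z)$ and $C\mu(z,\beta)$, with $C$ independent of $B$. Since $\mu(\alpha,z)\mu(z,\beta)\le C\mu(\alpha,\beta)$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_wiener}]
It is clear that (ii) implies (i).

\smallskip
(i) $\Rightarrow$ (iii). Given $B$ as in (iii), let $a^w=-VBV^*$. Then $a\in\St(m)$ and $\norm{a^w}<1$. By (i), the operator $(1+a^w)^{-1}-1=V\big(\sum_{k\ge1}B^k\big)V^*$ has its symbol in $\St(m)$, and we apply Proposition \ref{matrix}(b).

\smallskip
(iii) $\Rightarrow$ (iv). Let $f$ satisfy \eqref{cut}. We shall construct a matrix $B$, in a set $\mathcal B$ depending only on $t$, whose resolvent dominates $f$. Put
\[
f_1=f+\MM f+\mu_\gamma>0,\qquad\partial(S)=\sum_{\alpha\in S,\,\beta\notin S}f_1(\alpha)\mu(\alpha,\beta)f_1(\beta).
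\]
By \eqref{M2}, $f_1\in\ell^2$ and $\MM f_1\le Cf_1$. Writing $f=1_Sf+1_{S^c}f$, we get
\[
\norm{1_S\MM f}^2\le\norm\MM\,\norm{1_Sf}\,\norm{1_S\MM f}+\partial(S),
\]
so that $\norm{1_S\MM f}^2\le\norm\MM^2\norm{1_Sf}^2+2\partial(S)$. Combining this with \eqref{cut} and with $\mu_\gamma^2\le f_1\mu_\gamma$, we find $s=s(t)\geq1$ such that
\[
\sum_{\alpha\in S}\big(f_1^2-sf_1\mu_\gamma\big)(\alpha)\le s\,\partial(S)\quad\text{for all }S\subseteq\Gamma.
\]
Lemma \ref{flow} yields $0\le\Phi(\alpha,\beta)\le sf_1(\alpha)\mu(\alpha,\beta)f_1(\beta)$, whose row sums $\Phi_1$ and column sums $\Phi_2$ satisfy
\[
\Phi_1-\Phi_2\ge f_1^2-sf_1\mu_\gamma.
\]
Define $h>0$ by $h^2=\Phi_1+sf_1\mu_\gamma$. Since $\Phi_1\le sf_1\MM f_1\le Csf_1^2$, there is $L=L(t)>1$ with
\[
f_1^2+\Phi_2\le h^2\le Lf_1^2.
\]
In particular, $h\ge f_1$ and $\Phi_2\le(1-1/L)h^2$. The matrix $B(\alpha,\beta)=\Phi(\alpha,\beta)/(h(\alpha)h(\beta))$ therefore satisfies $0\le B\le s\MM$ and
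\[
h-s\mu_\gamma\le Bh=\Phi_1/h\le h,\qquad B^*h=\Phi_2/h\le(1-1/L)h.
\]
Schur's test gives $\norm B\le(1-1/L)^{1/2}$. Iterating the inequality $h\le s\mu_\gamma+Bh$ and using Proposition \ref{baire} and \eqref{M2}, we conclude that
\[
f\le h\le s\sum_{k\ge0}B^k\mu_\gamma\le C_t\mu_\gamma.
\]

\smallskip
(iv) $\Rightarrow$ (ii). Let $P=1+a^w$ be invertible. Then $P^*P=1+c^w$, where $c=a+\overline a+\overline a\#a$ satisfies $\norm c_m\le C(\norm a_m+\norm a_m^2)$. As operators on $L^2(E)$,
\[
1+K_c=TP^*PT^*+1-\Pi\ge\delta:=\min\big(1,\norm{P^{-1}}^{-2}\big).
\]
Write $(P^*P)^{-1}=1+b_0^w$ with $b_0\in\mathscr S'(E)$. Fix $\gamma\in\Gamma$ and $y\in Q_\gamma$. The function $U=K_{b_0}(\cdot,y)$ belongs to $L^2(E)$ and solves $(1+K_c)U=-K_c(\cdot,y)$. For $\Omega=\Omega_S$ this gives
\[
\delta\norm{1_\Omega U}^2\le\big((1+K_c)1_\Omega U,1_\Omega U\big)=-\big(K_c1_{E\setminus\Omega}U,1_\Omega U\big)-\big(K_c(\cdot,y),1_\Omega U\big).
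\]
Hence $f(\alpha)=\norm U_{L^2(Q_\alpha)}$ satisfies \eqref{cut} for any $t\geq C\norm c_m/\delta$. By (iv), $f\le C_t\mu_\gamma$, and \eqref{repro} turns this into $\abs{K_{b_0}(x,y)}\le CC_t\,\mu(x,y)$. Thus $\norm{b_0}_m\le CC_t$, and (ii) follows from $P^{-1}=(1+b_0^w)(1+\overline a^w)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_conv}]
The sequences $\mathcal O(\omega)$ form a commutative Banach algebra under convolution, with spectral radius $r$. So $r$ is subadditive, and it is monotone on nonnegative sequences. Convolution with $\omega\geq0$ is bounded on $\ell^2(\Gamma)$, so $\omega\in\ell^1$.

If the Wiener property holds, we apply (iii) to convolution with $\omega_R/(2\norm{\omega_R}_{\ell^1})$. This gives $r(\omega_R)\le2\norm{\omega_R}_{\ell^1}\to0$.

Conversely, assume $r(\omega_R)\to0$, and let $f$ satisfy \eqref{cut}. We use exponential weights, as in Agmon's method. For $\eta>0$ and $z\in\Gamma$, put
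\[
\psi_z(\alpha)=e^{-\eta\abs{\alpha-z}},\qquad G(z)=\norm{\psi_zf},\qquad\sigma(\zeta)=t\,\omega(\zeta)\min(1,2\eta\abs\zeta).
\]
We have $(\psi_z(\alpha)^2-\psi_z(\beta)^2)_+\le\psi_z(\alpha)^2\min(1,2\eta\abs{\alpha-\beta})$. So \eqref{layer}, with $\phi=\psi_z^2$, and the Cauchy--Schwarz inequality give
\begin{align*}
G(z)^2&\le\sum_\zeta\sigma(\zeta)\sum_\alpha\psi_z(\alpha)^2f(\alpha)f(\alpha-\zeta)+tG(z)\norm{\psi_z\mu_\gamma}\\
&\le G(z)\big((\sigma*G)(z)+tC_\eta\,\mu_\gamma(z)\big).
\end{align*}
Since $\sigma\le t(2\eta R\,\omega+\omega_R)$, we have $r(\sigma)\le t(2\eta R\,r(\omega)+r(\omega_R))$. Choosing first $R$ large and then $\eta$ small, depending on $t$, we obtain $r(\sigma)<1$ and $\norm\sigma_{\ell^1}<1$. As $G$ is bounded, iteration gives
\[
f\le G\le tC_\eta\sum_{k\ge0}\sigma^{*k}*\mu_\gamma\le C_t\mu_\gamma.
\]
This is condition (iv).

\smallskip
We finally construct the counterexample, which is modelled on the Wiener--Pitt phenomenon \cite{WiPi38}. Let $e=(2,0,\dots,0)\in\Gamma$, and put
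\[
L_j=10^{j^2},\qquad\Theta=\prod_{j\ge1}\Big(1+2^j\frac{L_{j-1}}{L_j}\Big)<\infty,\qquad\varepsilon=\frac1{4\Theta}.
\]
With $\varphi(x)=\jap x^{-2n-1}$, we define on $E$
\[
\nu=\varepsilon\sum_{j\ge1}2^{-j}(\delta_{L_je}+\delta_{-L_je}),\qquad\omega=\sum_{l\ge0}\frac{\nu^{*l}*\varphi}{(l+1)^2},
\]
and we let $m(x^*)=\omega(Jx^*)$. The measure $\nu$ has mass at most $1/2$, so $m$ is an even, integrable order function. It satisfies \eqref{alg}, because $\varphi*\varphi\le C\varphi$ and $\sum_{i+j=l}(i+1)^{-2}(j+1)^{-2}\le C(l+1)^{-2}$.

Let $I$ be a set of $k$ positive integers. We bound $\omega$ from above at the point $x_I=\sum_{j\in I}L_je$ by means of the even submultiplicative weight
\[
\rho(x)=\prod_{j\in I}\Big(1+\frac{2^j}kd_j(x)\Big),\qquad d_j(x)=\operatorname{dist}\Big(\frac{x_1}{2L_j},2\mathbb Z\Big).
\]
The number $d_j(L_ie)$ equals $0$ for $j<i$, equals $1$ for $j=i$, and is at most $L_{j-1}/L_j$ for $j>i$. Hence $\rho(L_ie)\le\Theta(1+2^i1_I(i)/k)$, and
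\[
\int\rho\,d\nu\le4\varepsilon\Theta=1.
\]
Next, $\rho(x)\le C\jap x$ with $C$ independent of $I$. To see this, let $i\ge0$ be the least integer with $\abs{x_1}<2L_i$. The factors with $j>i$ have product at most $\Theta$. If $i\ge1$, the remaining ones have product at most $C2^{i(i+1)/2}\le CL_{i-1}\le C\abs x$. By submultiplicativity,
\[
\rho\cdot(\nu^{*l}*\varphi)\le\Big(\int\rho\,d\nu\Big)^l\sup(\rho\varphi)\le C,
\]
and so $\rho\,\omega\le C$. Since $d_j(x_I)\ge1/2$ for $j\in I$, we obtain
\[
\omega(x_I)\le C(2k)^k\prod_{j\in I}2^{-j}.
\]
On the other hand, $\omega(L_je)\ge\varepsilon2^{-j}/4$. Given $R$, choose $I$ so that $L_j>R$ for all $j\in I$. Counting the orderings of the terms of $x_I$, we get for the convolution on $\Gamma$
\[
\omega_R^{*k}(x_I)\ge k!\Big(\frac\varepsilon4\Big)^k\prod_{j\in I}2^{-j}\ge\frac1C\Big(\frac\varepsilon{24}\Big)^k\omega(x_I),
\]
where we used $k!\ge(k/3)^k$. Therefore $r(\omega_R)\ge\varepsilon/24$ for every $R$, although $\norm{\omega_R}_{\ell^1}\to0$.
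\end{proof}

\appendix
\section{Flows and cuts}\label{app}

For finite networks the following result is Gale's feasibility theorem \cite{Ga57}, a form of the max-flow min-cut theorem. We include a proof for the countable case.

\begin{lemma}\label{flow}
Let $I$ be countable, let $0\le\kappa\in\ell^1(I\times I)$, and let $d\in\ell^1(I)$ be real. Assume that
\[
\sum_{\alpha\in S}d(\alpha)\le\sum_{\alpha\in S,\,\beta\notin S}\kappa(\alpha,\beta)\quad\text{for all }S\subseteq I.
\]
Then every bounded $\phi\ge0$ satisfies
\begin{equation}\label{layer}
\sum_\alpha\phi(\alpha)d(\alpha)\le\sum_{\alpha,\beta}(\phi(\alpha)-\phi(\beta))_+\kappa(\alpha,\beta),
\end{equation}
and there exists $\Phi$ with $0\le\Phi\le\kappa$ and
\[
\operatorname{div}\Phi(\alpha):=\sum_\beta\Phi(\alpha,\beta)-\sum_\beta\Phi(\beta,\alpha)\ge d(\alpha),\qquad\alpha\in I.
\]
\end{lemma}

\begin{proof}
To get \eqref{layer}, apply the hypothesis to $S=\{\phi>\tau\}$ and integrate over $\tau>0$. The set $\{0\le\Phi\le\kappa\}$ is compact in $\ell^1(I\times I)$, so
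\[
\mathcal C=\{\operatorname{div}\Phi-c;\ 0\le\Phi\le\kappa,\ 0\le c\in\ell^1(I)\}
\]
is closed and convex in $\ell^1(I)$. If $d\notin\mathcal C$, the Hahn--Banach theorem gives a real $\phi\in\ell^\infty(I)$ with $\sum\phi d>\sup_{f\in\mathcal C}\sum\phi f$. The supremum is finite only if $\phi\ge0$, and it then equals the right hand side of \eqref{layer}. This is a contradiction, so $d\in\mathcal C$.
\end{proof}

\end{document}
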